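\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainth}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\subjclass[2020]{Primary 37F10; Secondary 31C10, 37F46}
\keywords{polynomial families, multipliers, moving targets,
equidistribution, bifurcation current}

\begin{document}

\title{A short proof of equidistribution for moving multipliers
in polynomial families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okuyama's equidistribution theorem for the
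parameters at which a polynomial of degree $d$ has a cycle of period $n$
and multiplier $w_n$, where $n^{-1}\log|w_n|$ has any limit in
$[-\infty,+\infty)$. One argument covers both the full critically marked
family and the unicritical family. Earlier proofs need to know that
bifurcation measures do not charge the boundaries of stable components.
We replace this by an integration by parts, which shows that a marked
critical orbit converges weakly, with respect to its bifurcation measure,
to the barycenter of the critical points. The dynamical input is limited
to the basic theory of polynomial iteration and the theorems of Brolin
and Lyubich on the equilibrium measure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Brolin \cite{Brolin} proved that the iterated preimages of a
non-exceptional point under a polynomial equidistribute towards the
harmonic measure of the Julia set, and Levin \cite{Levin} found the same
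phenomenon in the parameter plane of $z^d+\lambda$. Parameters having a
cycle with a prescribed multiplier were then treated by
Bassanelli--Berteloot \cite{BB09,BB11}, Buff--Gauthier \cite{BG}, and
Gauthier \cite{Gauthier}. Recently Okuyama \cite{Okuyama} allowed the
multiplier to move with the period at any exponential rate, in every
degree. The purpose of this paper is to derive that theorem, in full,
from classical facts.

\subsection{Critically marked polynomials}\label{sec:crit}

Fix $d\ge2$. For $\lambda=(c_1,\ldots,c_{d-2},a)\in\bC^{d-1}$, set
$c_0:=0$ and
\begin{gather*}
 f_\lambda(z):=a^d+d\int_0^z\prod_{j=0}^{d-2}(\zeta-c_j)\,\rd\zeta .
\end{gather*}
This is the full critically marked monic family $f$ of degree $d$.
Let $L_d(\lambda)$ be the Lyapunov exponent of the equilibrium measure
of $f_\lambda$, and let $T_d:=\ddc L_d$ be the bifurcation current, where
$\ddc=(i/\pi)\partial\bar\partial$. The escaping locus $E_d$ is the open
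set of those $\lambda$ for which all critical orbits of $f_\lambda$ tend
to $\infty$.

The dynatomic polynomials $\Phi^*_{f,n}(\lambda,z)$ are determined by
$f_\lambda^n(z)-z=\prod_{k\mid n}\Phi^*_{f,k}(\lambda,z)$. They are monic
in $z$, of degree $\nu(n)\sim d^n$. The multiplier polynomial
$p^*_{f,n}(\lambda,w)$ satisfies
\begin{equation}\label{eq:p}
 p^*_{f,n}(\lambda,w)^n
 =\prod_{z:\,\Phi^*_{f,n}(\lambda,z)=0}\bigl((f_\lambda^n)'(z)-w\bigr),
\end{equation}
the zeros being counted with multiplicity (see \cite{MS,MV}). The current
of integration along the zero divisor of $p^*_{f,n}(\cdot,w)$ is
$\Per^*_f(n,w):=\ddc\log|p^*_{f,n}(\cdot,w)|$.

The theorem to be proved is the following.

\begin{mainth}[{Okuyama \cite[Theorem 1]{Okuyama}}]\label{th:main}
Let $d\ge2$ and $w_n=d^na_n$, where $a_n\in\bC$ and
$n^{-1}\log|a_n|\to\ell\in[-\infty,+\infty)$, with $\log0=-\infty$. Then
\begin{gather*}
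 \lim_{n\to\infty}\frac1{\nu(n)}\Per^*_f(n,w_n)
 =\ddc\max\{L_d,\log d+\ell\}
\end{gather*}
as currents on $\bC^{d-1}$. For $\ell\le0$, the limit is $T_d$.
\end{mainth}

For a constant sequence $w_n\equiv w$, this is due to
Bassanelli--Berteloot \cite{BB09,BB11} when $|w|\le1$, and is
\cite[Theorem 1]{Gauthier} in general. We keep the outline of
\cite{BG,Gauthier,Okuyama}: a limit of the potentials is identified on
$E_d$, and the identification is then extended to all parameters.
The extension is the hard part. In \cite{Okuyama} it rests on Gauthier's
comparison principle for Monge--Amp\`ere measures, on his results about
bifurcation measures on slices, and on \cite[Theorem 2]{Okuyama}, which
says that $T_d^{d-1}$ does not charge the boundary of any interior
component of the connectedness locus. That theorem uses in turn Kiwi's
theory of critical portraits and rational laminations \cite{Kiwi} and
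the landing theorem of Dujardin--Favre \cite{DF}.

We perform the whole extension in one step, by proving the following
directly.

\begin{mainth}\label{th:compare}
Let $\rho\in\bR$ and let $u$ be plurisubharmonic on $\bC^{d-1}$.
If $u\le\max\{L_d,\rho\}$ on $\bC^{d-1}$, with equality on $E_d$, then
equality holds everywhere.
\end{mainth}

The idea is as follows. Suppose that the inequality is strict at a
suitably chosen $\lambda_0$. Then, on a curve through $\lambda_0$,
evaluation of holomorphic functions at $\lambda_0$ is continuous for the
$L^2$ norm of the bifurcation measure. But each critical orbit converges
weakly, for its own bifurcation measure, to the barycenter $b(\lambda)$
of the critical points. So some critical orbit of $f_{\lambda_0}$
actually converges to $b(\lambda_0)$. This is absurd, because the
barycenter is generically not a fixed point.

This argument makes no distinction between hyperbolic and non-hyperbolic
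components. Our proof of Theorem \ref{th:main} also dispenses with
transfer operators, quasiconformal deformations, the connectivity of the
connectedness locus, and the previously known case $w_n\equiv0$.
The boundary theorem \cite[Theorem 2]{Okuyama} and the rates obtained
there on $E_d$ are neither used nor reproved.

\subsection{Unicritical polynomials}\label{sec:unicrit}

Now let $f_\lambda(z)=z^d+\lambda$, $\lambda\in\bC$, and define
$\Per^*_f(n,w)$ as above. Let $M_d$ be the connectedness locus of this
family and
$g_{M_d}(\lambda):=\lim_{n\to\infty}d^{-n}\log^+|f_\lambda^n(\lambda)|$
its Green function.

\begin{mainth}[{Okuyama \cite[Theorem 3]{Okuyama}}]\label{th:unicrit}
For $d$, $(w_n)$, and $\ell$ as in Theorem \ref{th:main},
\begin{gather*}
 \lim_{n\to\infty}\frac d{(d-1)\nu(n)}\Per^*_f(n,w_n)
 =\ddc\max\Bigl\{g_{M_d},\frac d{d-1}\max\{0,\ell\}\Bigr\}
\end{gather*}
weakly on $\bC$.
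\end{mainth}

The case $d=2$ is the theorem of Buff--Gauthier \cite{BG}. We prove
Theorem \ref{th:compare} for this family too. For $d=2$ and
$\rho\le\log2$ it amounts to \cite[Lemma 2]{BG}, which is deduced there
from Zakeri's results \cite{Zakeri} on typical points of $\partial M_2$.

Section \ref{sec:prelim} lists the facts that we quote and draws two
consequences of the B\"ottcher coordinates. Section \ref{sec:main}
deduces Theorems \ref{th:main} and \ref{th:unicrit} from Theorem
\ref{th:compare}. Section \ref{sec:compare}, which is independent of
Section \ref{sec:main}, proves Theorem \ref{th:compare}.

\section{Preliminaries}\label{sec:prelim}

From now on, $f$ is either of the two families. Set $m:=d-1$ for the
first and $m:=1$ for the second. The parameter space is then $\bC^m$, and
\begin{gather*}
 f_\lambda'(z)=d\prod_{j=0}^{m-1}(z-c_j)^\kappa,
 \quad\text{where }c_0=0\text{ and }\kappa:=\frac{d-1}m.
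\end{gather*}
We write $L$ for the Lyapunov exponent, $E$ for the escaping locus, and
$b(\lambda):=m^{-1}\sum_jc_j$ for the barycenter of the critical points.
Both families contain $z^d+1$. Hence $E\neq\emptyset$, and the polynomial
$f_\lambda(b(\lambda))-b(\lambda)$ in $\lambda$ is not identically zero.

\subsection{Classical facts}\label{sec:facts}

Set
\begin{gather*}
 g_\lambda(z):=\lim_{n\to\infty}d^{-n}\log^+|f_\lambda^n(z)|,\qquad
 K_\lambda:=\{g_\lambda=0\},\\
 G_j(\lambda):=g_\lambda(c_j),\qquad G:=\max_jG_j,\qquad
 \bg:=(G_0,\ldots,G_{m-1}),
\end{gather*}
so that $K_\lambda$ is the filled Julia set and
$E=\bg^{-1}((0,\infty)^m)$. We use the following.

\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item The function $g_\lambda(z)$ is continuous and plurisubharmonic in
$(\lambda,z)$, is pluriharmonic where positive, and satisfies
$g_\lambda\circ f_\lambda=d\cdot g_\lambda$. The B\"ottcher coordinate
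$\phi_\lambda(z)=z+O(1)$ maps $\{g_\lambda>G(\lambda)\}$ conformally onto
$\{|\zeta|>e^{G(\lambda)}\}$, is holomorphic in $(\lambda,z)$, and
satisfies $\log|\phi_\lambda|=g_\lambda$. For $\lambda\in E$, every cycle
of $f_\lambda$ in $\bC$ is repelling. See \cite{BH,Milnor}.

\item The equilibrium measure $\mu_\lambda$ is an invariant ergodic
probability measure on $K_\lambda$, and
$g_\lambda(z)=\int\log|z-\zeta|\,\mu_\lambda(\zeta)$ (Brolin
\cite{Brolin}). The measures $d^{-n}[f_\lambda^n-\Id=0]$, where zeros are
counted with multiplicity, converge weakly to $\mu_\lambda$ (Lyubich
\cite{Lyubich}).

\item On a connected complex manifold, a locally uniformly upper bounded
sequence of plurisubharmonic functions either tends to $-\infty$ locally
uniformly or has a subsequence converging in $L^1_{\loc}$ to a
plurisubharmonic function (see \cite[Theorem 4.1.9]{Hormander}). In
particular, if it converges a.e.\ to a finite function, then it converges
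in $L^1_{\loc}$.

\item Let $\Omega\subset\bC^m$ be open. A compact analytic subset of
$\Omega$ is finite. A holomorphic map $\Omega\to\bC^m$ is open near any
isolated point of a fiber. An irreducible analytic curve in $\Omega$ is
the image of a connected Riemann surface under a proper holomorphic map
to $\Omega$, its normalization. See \cite{Chirka}.
\end{enumerate}

By (F2), $\log|f_\lambda'|$ is $\mu_\lambda$-integrable, and we have the
Manning--Przytycki formula
\begin{equation}\label{eq:L}
 L(\lambda)=\int\log|f_\lambda'|\,\mu_\lambda
 =\log d+\kappa\sum_{j=0}^{m-1}G_j(\lambda).
\end{equation}
By Koebe's theorem, a univalent map $\zeta+\beta+O(1/\zeta)$ on
$\{|\zeta|>R\}$ omits only points within distance $2R$ of $\beta$.
Applied to $\phi_\lambda^{-1}$, this gives
\begin{equation}\label{eq:koebe}
 \diam\{g_\lambda\le r\}\le4e^r\quad\text{for }r\ge G(\lambda).
\end{equation}
Since $0$, the $c_j$, and $f_\lambda(0)$ all lie in
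$\{g_\lambda\le d\cdot G(\lambda)\}$, a bound on $G(\lambda)$ gives a
bound on $\lambda$. Thus $\bg:\bC^m\to\bR^m$ is proper.

The barycenter enters through the estimate
\begin{equation}\label{eq:center}
 \Bigl|g_\lambda\bigl(b(\lambda)+z\bigr)-\frac12\log(1+|z|^2)\Bigr|
 \le\frac C{1+|z|^2}\quad\text{for all }z\in\bC,
\end{equation}
where $C$ is locally uniform in $\lambda$. To see it, note that
$F(z):=f_\lambda(b(\lambda)+z)-b(\lambda)$ is monic and has no term in
$z^{d-1}$. For large $|z|$, the points $z_k:=F^k(z)$ satisfy
$|z_k|\ge|z|$, so
\begin{gather*}
 g_\lambda\bigl(b(\lambda)+z\bigr)-\log|z|
 =\sum_{k\ge0}d^{-k-1}\log\bigl|F(z_k)/z_k^d\bigr|=O(|z|^{-2}).
\end{gather*}
For bounded $z$, \eqref{eq:center} follows from continuity. In
particular, $K_\lambda$ is bounded locally uniformly in $\lambda$.

\subsection{B\"ottcher coordinates of escaping critical points}

Set $I(\lambda):=\{j:G_j(\lambda)=0\}$. Slicing the parameter space by
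B\"ottcher coordinates, as in the next lemma, is a device taken from
\cite{BB11,Gauthier,Okuyama}.

\begin{lemma}\label{th:curve}
Let $\lambda_0\in\bC^m$ and $I:=I(\lambda_0)$.
\begin{enumerate}
\item[(i)] If $I=\emptyset$, then $\bg$ maps each neighborhood of
$\lambda_0$ onto a neighborhood of $\bg(\lambda_0)$.
\item[(ii)] If $I\ne\emptyset$, then there are a connected Riemann
surface $X$ and a non-constant holomorphic map $\iota:X\to\bC^m$ with
$\lambda_0\in\iota(X)$ such that $G_j\circ\iota$ is constant for every
$j\notin I$ and
$S:=\{x\in X:G_j(\iota(x))=0\text{ for all }j\in I\}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ so large that the open set
$\Omega:=\{d^NG_j>G\text{ for all }j\notin I\}$ contains $\lambda_0$.
Then $\Omega$ contains the compact set $Z:=\bg^{-1}(\bg(\lambda_0))$.
The map
\begin{gather*}
 B:\Omega\to\bC^{m-\#I},\quad
 B(\lambda):=\bigl(\phi_\lambda(f_\lambda^N(c_j))\bigr)_{j\notin I},
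\end{gather*}
is holomorphic, and $\log|B_j|=d^NG_j$. Let $Y$ be its fiber through
$\lambda_0$ (so $Y=\Omega=\bC^m$ if $\#I=m$). For $j\notin I$, the
function $G_j$ is constant on $Y$.

If $I=\emptyset$, then $Y\subset Z$ is compact, hence finite, and $B$ is
open near $\lambda_0$ by (F4). This gives (i).

If $I\ne\emptyset$, then $\dim_{\lambda_0}Y\ge1$. Cut $Y$ by a generic
affine subspace through $\lambda_0$ of codimension $\dim_{\lambda_0}Y-1$,
and take a one-dimensional irreducible component of the intersection
containing $\lambda_0$. Let $\iota:X\to\Omega$ be its normalization.
Since $\iota$ is proper, $S=\iota^{-1}(Z)$ is compact.
\end{proof}

The next lemma is an elementary substitute for the Eremenko--Levin bound
\cite{EL} and the stretching deformation used in \cite{Okuyama}.

\begin{lemma}\label{th:expand}
The function $\lambda\mapsto\min_{K_\lambda}|f_\lambda'|$ is unbounded on
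every component of $E$.
\end{lemma}

\begin{proof}
The map $\bg:E\to(0,\infty)^m$ is proper, hence closed, and it is open by
Lemma \ref{th:curve}(i). So it maps each component of $E$ onto
$(0,\infty)^m$. Given a large $r$, take $\lambda$ in the component with
$\bg(\lambda)=(r,\ldots,r)$, and let $z\in K_\lambda$. Let $D$ be the
open disk of radius $e^{dr}-4e^r$ about $f_\lambda(z)\in K_\lambda$.
By \eqref{eq:koebe}, every point of $D$ is at distance $<e^{dr}$ from
every point of $K_\lambda$, so $g_\lambda<dr$ on $D$ by (F2). Thus $D$
contains no critical value, and the branch of $f_\lambda^{-1}$ sending
$f_\lambda(z)$ to $z$ maps $D$ into $\{g_\lambda<r\}$. By
\eqref{eq:koebe} and the Schwarz lemma,
$|f_\lambda'(z)|\ge(e^{dr}-4e^r)/(4e^r)$, which tends to $\infty$
with $r$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:unicrit}}
\label{sec:main}

Set
\begin{gather*}
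 \rho:=\lim_{n\to\infty}\frac1n\log^+|w_n|=\max\{0,\log d+\ell\},\qquad
 U:=\max\{L,\rho\},\qquad
 u_n:=\frac{\log|p^*_{f,n}(\cdot,w_n)|}{\nu(n)}.
\end{gather*}
Since $L>0$, we have $U=\max\{L,\log d+\ell\}$. We shall prove that
\begin{equation}\label{eq:goal}
 u_n\to U\quad\text{in }L^1_{\loc}(\bC^m).
\end{equation}
For a given $\lambda$, write
\begin{gather*}
 \chi_n:=\frac1n\log|(f_\lambda^n)'|,\qquad
 P_n:=[f_\lambda^n-\Id=0],\qquad
 P_n^*:=[\Phi^*_{f,n}(\lambda,\cdot)=0].
\end{gather*}
The measures $P_n^*\le P_n$ on $K_\lambda$ have masses $\nu(n)$ and
$d^n$. The measure $P_n$ is $f_\lambda$-invariant. Indeed, a multiple
fixed point of $f_\lambda^n$ has multiplier $1$, so along its cycle
$f_\lambda$ is locally invertible and conjugates the germs of
$f_\lambda^n$.

We compare $u_n$ with
\begin{gather*}
 U_n(\lambda):=\frac1{\nu(n)}\int\max\{\chi_n,\rho\}\,P_n^*.
\end{gather*}
Since $\chi_n\le\log\max_{K_\lambda}|f_\lambda'|$ on $K_\lambda$, the
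functions $U_n$ are locally uniformly bounded. By \eqref{eq:p} and the
inequality $|x-y|\le2\max\{|x|,|y|\}$,
\begin{equation}\label{eq:trivial}
 u_n\le U_n+o(1)\quad\text{uniformly on }\bC^m.
\end{equation}

On the escaping locus, the ergodic theorem was used for such averages by
Firsova--Gorbovickis \cite{FG} and in \cite[Appendix B]{Okuyama}.
Convexity gives the upper bound at every parameter.

\begin{lemma}\label{th:upper}
Pointwise, $\limsup_{n\to\infty}U_n\le U$ on $\bC^m$, and
$\lim_{n\to\infty}U_n=U$ on $E$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and $k\in\bN$. If $f_\lambda^n(z)=z$, then the chain rule
gives
\begin{equation}\label{eq:cycle}
 \chi_n(z)=\frac1n\sum_{s=0}^{n-1}\chi_k\bigl(f_\lambda^s(z)\bigr).
\end{equation}
The function $\max\{\cdot,\rho\}$ is non-negative and convex, and $P_n$
is invariant, so
\begin{gather*}
 U_n(\lambda)\le\frac1{\nu(n)}\int\max\{\chi_n,\rho\}\,P_n
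 \le\frac1{\nu(n)}\int\max\{\chi_k,\rho\}\,P_n.
\end{gather*}
As $\max\{\chi_k,\rho\}$ is continuous, (F2) yields
$\limsup_nU_n(\lambda)\le\int\max\{\chi_k,\rho\}\,\mu_\lambda$. By the
ergodic theorem, $\chi_k\to L(\lambda)$ in $L^1(\mu_\lambda)$ as
$k\to\infty$. This proves the first assertion.

If $\lambda\in E$, then $\chi_1$ is finite and continuous on $K_\lambda$,
so the $\chi_n$ are uniformly bounded there. Since $P_n-P_n^*$ has mass
$o(d^n)$, \eqref{eq:cycle} with $k=1$ and (F2) give
\begin{gather*}
 U_n(\lambda)\ge\frac1{\nu(n)}\int\chi_n\,P_n^*
 =\frac1{d^n}\int\chi_1\,P_n+o(1)\to L(\lambda).
\end{gather*}
Also $U_n\ge\rho$, and the second assertion follows.
\end{proof}

Next we use the normality of the $n$th roots of the multipliers, as in
\cite[\S2]{BG}. We do not need to identify the limit functions.

\begin{lemma}\label{th:escape}
We have $u_n-U_n\to0$ in $L^1_{\loc}(E)$.
\end{lemma}

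\begin{proof}
We work on the universal cover $\tilde E$ of a component of $E$. All
cycles being repelling, the zeros of $\Phi^*_{f,n}$ are simple, and are
given by $\nu(n)$ holomorphic functions on $\tilde E$. By \eqref{eq:p},
$u_n-U_n$ is the mean, over their $\nu(n)$ multipliers $\tau$, of
\begin{gather*}
 e_n(\tau):=\frac1n\log|\tau-w_n|
 -\max\Bigl\{\frac1n\log|\tau|,\rho\Bigr\}.
\end{gather*}
Fix a compact set $Q\subset\tilde E$, and let $\tau_n$ be one of these
multipliers for which $\|e_n(\tau)\|_{L^1(Q)}$ is largest. It suffices to
show that every subsequence has a further subsequence along which
$e_n(\tau_n)\to0$ in $L^1(Q)$.

The functions $n^{-1}\log|\tau_n|$ are positive, pluriharmonic, and
locally uniformly bounded. So we may assume that they converge locally
uniformly on $\tilde E$ to a pluriharmonic function $H\ge0$. By Lemma
\ref{th:expand}, $H$ is unbounded, hence non-constant, and
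$\{H=\rho\}$ has measure zero. At each point outside this set,
\begin{gather*}
 \frac1n\log|\tau_n-w_n|\to\max\{H,\rho\}.
\end{gather*}
Indeed, if $H>\rho$ there, then $w_n/\tau_n\to0$. If $H<\rho$, then
$\rho>0$, so $n^{-1}\log|w_n|\to\rho$ and $\tau_n/w_n\to0$. By (F3), the
convergence holds in $L^1_{\loc}(\tilde E)$, as required.
\end{proof}

By the two lemmas and dominated convergence, $u_n\to U$ in
$L^1_{\loc}(E)$. By \eqref{eq:trivial} and (F3), every subsequence of
$(u_n)$ therefore has a further subsequence converging, in
$L^1_{\loc}(\bC^m)$ and a.e., to a plurisubharmonic function $u$. We have
$u=U$ a.e.\ on $E$, and $u\le U$ a.e.\ on $\bC^m$ by \eqref{eq:trivial}
and Lemma \ref{th:upper}. A plurisubharmonic function is the limit of its
means over small balls, so $u=U$ on all of $E$ and $u\le U$ on all of
$\bC^m$. Theorem \ref{th:compare} gives $u=U$, which proves
\eqref{eq:goal}.

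Applying $\ddc$ to \eqref{eq:goal} gives Theorem \ref{th:main}; its last
assertion holds because $L\ge\log d$. For the unicritical family,
\eqref{eq:L} reads $L=\log d+\frac{d-1}d\,g_{M_d}$, and we obtain
Theorem \ref{th:unicrit}. \qed

\section{Proof of Theorem \ref{th:compare}}\label{sec:compare}

\subsection{Weak convergence of critical orbits}

Let $\iota:X\to\bC^m$ be a holomorphic map from a Riemann surface, and
regard functions of $\lambda$ as functions on $X$ by means of $\iota$.
Define positive measures and holomorphic functions on $X$ by
\begin{gather*}
 \sigma_j:=\ddc G_j\quad\text{and}\quad
 A_{j,n}:=f_\lambda^n(c_j)-b(\lambda).
\end{gather*}
For a fixed $\lambda$, Barnsley--Geronimo--Harrington \cite{BGH} showed
that the polynomials $f_\lambda^n-b(\lambda)$ are orthogonal in
$L^2(\mu_\lambda)$, so that they tend weakly to $0$. The following lemma
is a parameter analog. It is a simple instance of the mixing of marked
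orbits, on which far more general results are due to De Th\'elin
\cite{DeThelin} and Bianchi--He \cite[\S2]{BianchiHe} (see also the work
of Ji--Xie discussed in \cite{BianchiHe}). Thanks to \eqref{eq:center},
this instance has a short direct proof.

\begin{lemma}\label{th:weak}
For every $j$ and every compact set $S\subset X$, we have $A_{j,n}\to0$
weakly in $L^2(\sigma_j|_S)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $A_n:=A_{j,n}$. On $\supp\sigma_j$ we have $G_j=0$, that is,
$f_\lambda^n(c_j)\in K_\lambda$ for all $n$. So $(A_n)$ is uniformly
bounded on compact subsets of $\supp\sigma_j$. By the density of smooth
functions and a partition of unity, it suffices to show that
$\int\theta A_n\,\sigma_j\to0$ for $\theta\in C_c^\infty(D)$, where
$D\Subset X$ is a disk with coordinate $t$. Set
\begin{gather*}
 q_n:=\frac1{1+|A_n|^2},\qquad s_n:=\frac12\log(1+|A_n|^2),\qquad
 \eta_n:=d^nG_j-s_n.
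\end{gather*}
Since $d^nG_j=g_\lambda(b(\lambda)+A_n)$, estimate \eqref{eq:center}
says that $|\eta_n|\le Cq_n$ on $D$. Writing
$\partial=\partial/\partial t$ and
$\bar\partial=\partial/\partial\bar t$, we have
\begin{gather*}
 \partial\bar\partial s_n=\frac12q_n^2|A_n'|^2\quad\text{and}\quad
 A_n\,\partial\bar\partial s_n=-\frac12\bar\partial(q_nA_n').
\end{gather*}
Now $d^n\sigma_j=\ddc\eta_n+\ddc s_n$. Integrating by parts, twice in
the first term and once in the second, we obtain
\begin{equation}\label{eq:parts}
 \frac\pi2\,d^n\int\theta A_n\,\sigma_j
 =\int_D\eta_nA_n\,\partial\bar\partial\theta
 +\int_D\Bigl(\eta_n+\frac{q_n}2\Bigr)A_n'\,\bar\partial\theta,
\end{equation}
where the integrals on the right are with respect to area. The first is
$O(1)$ because $|\eta_nA_n|\le C$. The second is
$O(\int_{\supp\theta}q_n|A_n'|)$. Take a non-negative
$\tilde\theta\in C_c^\infty(D)$ equal to $1$ on $\supp\theta$. Since
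$s_n=d^nG_j-\eta_n=O(d^n)$ on $D$,
\begin{gather*}
 \int_{\supp\theta}q_n^2|A_n'|^2
 \le2\int_D\tilde\theta\,\partial\bar\partial s_n
 =2\int_Ds_n\,\partial\bar\partial\tilde\theta=O(d^n).
\end{gather*}
By the Cauchy--Schwarz inequality, the right side of \eqref{eq:parts} is
$O(d^{n/2})$. Hence $\int\theta A_n\,\sigma_j=O(d^{-n/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:compare}}

Let $\rho\in\bR$ and $U:=\max\{L,\rho\}$, and let $u\le U$ be
plurisubharmonic on $\bC^m$ with $u=U$ on $E$. Suppose that the open set
$W:=\{u<U\}$ is not empty. Replacing $u$ by $\max\{u,U-1\}$, which does
not change $W$, we may assume that $u$ is locally bounded.

As in \cite{Gauthier,Okuyama}, we argue on the number of non-escaping
critical points. The points of $W$ at which $\#I(\lambda)$ is minimal
form an open set, because escaping is an open condition. So we can choose
such a point $\lambda_0$ with
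\begin{equation}\label{eq:notfixed}
 f_{\lambda_0}\bigl(b(\lambda_0)\bigr)\ne b(\lambda_0).
\end{equation}
Since $W\cap E=\emptyset$, the set $I:=I(\lambda_0)$ is not empty. Take
$\iota:X\to\bC^m$ and $S$ from Lemma \ref{th:curve}(ii), and $x_0\in S$
with $\iota(x_0)=\lambda_0$.

Consider $v:=U-u\ge0$ on $X$. For $x\notin S$ we have
$I(\iota(x))\subsetneq I$, so $v(x)=0$ by minimality. Thus $\ddc v$ is a
signed measure supported in the compact set $S$, and $\ddc v\le\ddc U$.
By \eqref{eq:L}, we have $L=L(\lambda_0)+\kappa\sum_{j\in I}G_j$ on $X$.
Hence $U=L$ on $X$ if $\rho\le L(\lambda_0)$, and otherwise $U$ is
constant near $S$. In both cases,
$\ddc v\le\kappa\sum_{j\in I}\sigma_j|_S$. Therefore every holomorphic
function $h$ on $X$ satisfies
\begin{equation}\label{eq:energy}
 \int_Xv\,\ddc|h|^2=\int_X|h|^2\,\ddc v
 \le\kappa\sum_{j\in I}\int_S|h|^2\,\sigma_j.
\end{equation}

We contradict \eqref{eq:energy} using the critical orbits. For $j\in I$,
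the functions $A_{j,n}$ are uniformly bounded on $S$, since $G_j=0$
there. The limit of a convergent orbit is a fixed point, so
\eqref{eq:notfixed} shows that $A_{j,n}(x_0)$ does not tend to $0$.
Choose a subsequence along which it tends to some $\alpha_j\ne0$.
By Lemma \ref{th:weak} and Mazur's lemma, $0$ lies in the norm-closed
convex hull, in $L^2(\sigma_j|_S)$, of every tail of this subsequence.
So there are finite convex combinations $h_{j,k}$ of its terms such that
\begin{gather*}
 \int_S|h_{j,k}|^2\,\sigma_j\to0\quad\text{and}\quad
 h_{j,k}(x_0)\to\alpha_j\quad\text{as }k\to\infty.
\end{gather*}
They are still uniformly bounded on $S$. Hence the holomorphic functions
$h_k:=\prod_{j\in I}h_{j,k}$ satisfy
\begin{equation}\label{eq:hk}
 \sum_{j\in I}\int_S|h_k|^2\,\sigma_j\to0\quad\text{and}\quad
 h_k(x_0)\to\prod_{j\in I}\alpha_j\ne0.
\end{equation}

Let $\zeta$ be a non-constant coordinate of $\iota-\lambda_0$, and apply
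\eqref{eq:energy} to $h=\zeta h_k$. The right side tends to $0$ by
\eqref{eq:hk}. As $v$ is lower semicontinuous and $v(x_0)>0$, it has a
positive lower bound on a coordinate disk $D$ about $x_0$. So
$(\zeta h_k)'\to0$ in $L^2(D)$, and hence locally uniformly on $D$.
Since $\zeta(x_0)=0$, also $\zeta h_k\to0$ locally uniformly on $D$.
The maximum principle, on a small circle about $x_0$ avoiding the zeros
of $\zeta$, now gives $h_k(x_0)\to0$. This contradicts \eqref{eq:hk}.
Thus $W=\emptyset$, and Theorem \ref{th:compare} holds for both
families. \qed

\end{document}
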